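# Noise Tolerance of Satellite-Based QKD Protocols with Undisclosed Bases

Claude

*Autonomous unpublished manuscript*

## Abstract

Loss and background light raise the quantum bit error rate (QBER) of a satellite link until quantum key distribution (QKD) fails. With classical post-processing, the highest known tolerances are 20% for BB84 and 27.64% for the six-state protocol. Both were recently proved optimal when the bases are announced. This work shows that both can be exceeded if the bases are kept secret. With unchanged states and measurements, BB84, BBM92 and E91 give key at every QBER below $3/14\approx21.43\%$, and the six-state protocol gives key below $(3-\sqrt3)/4\approx31.70\%$. If only the ground station adds circular polarization, the tolerance is exactly 25%. More generally, a suitably oriented ground station of this kind obtains key on an arbitrary qubit link if and only if the data certify entanglement. The results are asymptotic, hold against general attacks, and require no quantum memory or two-qubit gate.

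## 1. Introduction

Satellite links carry QKD over distances at which optical fiber is too lossy [1]. As a satellite approaches the horizon, its signal weakens while dark counts and stray light persist. The highest QBER that a protocol tolerates therefore limits the loss, sky brightness and zenith angle at which it can operate. Muskan, Meena and Banerjee [2] compared BB84 [3], B92 [4], E91 [5] and BBM92 [6] on low Earth orbit links, using sifted keys and one-way rate formulas for restricted attacks. Here we ask how much noise the same hardware can tolerate when neither the attack nor the classical post-processing is restricted.

Shor and Preskill proved BB84 secure up to a QBER of 11% [7]. Gottesman and Lo reached 18.9% with two-way communication [8]. In 2002, Chau obtained $1/5$ for BB84 and $(5-\sqrt5)/10\approx27.64\%$ for the six-state protocol [9, 10]. Intercept-resend attacks exclude key only from $1/4$ and $1/3$, respectively [11], but attempts to enter the two gaps failed [12, 13].

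In 2026, Sun, Bhatti and Elkouss [14], Mishra and Senthilkumar [15], and Shi et al. [16] proved that Chau's values are optimal. In their models, the basis of each round is fixed or public. The known ways around these bounds change the quantum operations at both ends. Both parties can apply two-qubit gates [16], or, to reach 25% with the BB84 tests, both can measure the key rounds in the circular basis [17]. Either change involves the satellite payload, whether the link is an uplink or a downlink.

This work exceeds both of Chau's values by changing only the classical processing: the bases of the key rounds are never disclosed. It also closes the gap to the intercept-resend limit, for every qubit link, when one station uses three bases. In that setting, the necessary condition for key found by Curty, Lewenstein and Lütkenhaus [11] becomes sufficient.

Several earlier ideas are involved. Basis announcement is also avoided in SARG04 [18], to resist photon-number splitting, and in Ref. [19], by means of a preshared key. Private noise is known to help in both discrete- and continuous-variable QKD [20, 21]. Lemma 1 below adapts the alternating blocks of Maurer and Wolf [22] and the classical criterion of Gohari, Günlü and Kramer [23]. The quantum Chernoff bound was applied to advantage distillation in Ref. [24]. The passage from many qubits to a coherent state is in the spirit of local asymptotic normality [25]. The new step is to realize this limit by post-selecting unsifted records, and then to choose private noise that reduces the advantage of a quantum eavesdropper.

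Section 2 describes the protocols, Section 3 the link, and Section 4 the QBER. Section 5 states and proves the key rate results, and Section 6 applies them to satellite links. Sections 7 and 8 give the conclusion and limitations. Three lemmas are proved in the appendices.

## 2. QKD Protocols

Let $X,Y,Z$ be the Pauli operators. Real qubit states are linear polarizations, and the eigenstates of $Y$ are circular. In each round, each station chooses one of its bases at random. Its *record* consists of the basis and the bit.

### 2.1 BB84 and BBM92

Both stations use $Z$ and $X$. In BBM92 they measure an entangled pair. In BB84 one station prepares the photon, which is equivalent to measuring half of $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and sending the other half [6]. We use this description throughout.

### 2.2 B92

The sender prepares $|0\rangle$ or $|+\rangle$, and the receiver measures $Z$ or $X$. As in Ref. [2], there is no strong reference pulse.

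### 2.3 E91

Each station has three coplanar analyzer directions. We call one of the shared directions $Z$, and relabel Bob's outcomes so that the singlet becomes $|\Phi^+\rangle$. Alice then measures $Z$ or $(Z\pm X)/\sqrt2$, and Bob measures $Z$, $(Z+X)/\sqrt2$ or $X$. The analyzers are trusted.

### 2.4 Protocols with circular polarization

The stations of BB84, BBM92 and E91 will be called *linear*, since their projectors span the real symmetric matrices. A station that uses $X$, $Y$ and $Z$ will be called *complete*. Two complete stations run the six-state protocol. An *orientation* of a complete station is a fixed choice of the basis $|0\rangle,|1\rangle$ that defines its three operators. It can be set with wave plates.

## 3. Channel Modeling and Environmental Photons

Diffraction, pointing error, turbulence, absorption and receiver loss combine into a transmittance $\eta$ that depends on the zenith angle $\phi$ [1, 2]. Let $p_s$ be the probability per round of a signal detection or true coincidence. Let $p_n$ be the probability of a detection or coincidence caused by dark counts and stray photons. The results hold for any model of these two quantities.

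We assume single photons or single pairs, characterized qubit measurements, and a detection probability that does not depend on the measurement basis. The stations announce which rounds were detected. Each detected round is then a pair of qubits, and all the pairs may be jointly entangled with the eavesdropper, Eve.

The stations disclose the records of a random sample and discard it. This gives the joint distribution of their records, which we call the *statistics*. We write $\mathcal S$ for the compact set of two-qubit states that reproduce the statistics. No other record is disclosed.

## 4. QBER

Suppose that the signal is depolarized with error probability $c<1/2$ and that the noise counts are unpolarized. As in Ref. [2], simultaneous signal and noise counts are neglected. A detected round of the undisturbed link is then described by

$$
\rho_Q=\tfrac14\big[I+(1-2Q)(X\otimes X-Y\otimes Y+Z\otimes Z)\big],\qquad Q=\frac{c\,p_s+p_n/2}{p_s+p_n}. \tag{1}
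$$

Here $Q$ is the QBER in matching bases. Equation (1) also applies to E91. Its sifting factor $2/9$, which enters the QBER in Ref. [2], multiplies signal and noise alike and cancels.

## 5. Keyrate

We write $R>0$ if some classical post-processing is secure against general (coherent) attacks and gives a positive asymptotic key rate on the undisturbed link. The stations have private randomness and an authenticated public channel.

**Theorem 1.** *Let the link be described by $\rho_Q$, with $0<Q\le1/2$.*

*(i) BB84, BBM92 and E91 have $R>0$ if $Q<3/14$.*

*(ii) The six-state protocol has $R>0$ if $Q<(3-\sqrt3)/4$.*

*(iii) With one linear and one complete station, $R>0$ if and only if $Q<1/4$.*

**Theorem 2.** *Let one station be linear and the other complete, and let the link be described by any two-qubit state. Then $R>0$ for some orientation of the complete station if and only if $\mathcal S$ contains no separable state.*

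Two standard security results are used.

- **Achievability** ([26, Sec. 6.5]; see also [27]). Fix a procedure that turns $L$ rounds into a symbol $\kappa$ for Alice, a symbol $\kappa'$ for Bob, and public messages. Together with random permutation, parameter estimation, error correction and privacy amplification, it achieves against general attacks the rate
$$
\frac1L\min_{\rho\in\mathcal S}\big[H(\kappa|E)-H(\kappa|\kappa')\big] \tag{2}
$$
per detected round. The entropies are evaluated on $\rho^{\otimes L}$, and $E$ contains its purification and the messages.

- **Impossibility** [11]. If a separable state reproduces the data, no post-processing gives key.

### 5.1 A criterion for positive keyrate

For positive operators, define the affinity

$$
\mathcal A(\omega,\omega')=\operatorname{tr}\sqrt\omega\sqrt{\omega'} .
$$

It is multiplicative on tensor products and does not decrease under partial trace [28]. By the Powers–Størmer inequality $\|\sqrt\omega-\sqrt\tau\|_2^2\le\|\omega-\tau\|_1$ [29], it is uniformly continuous in trace norm on bounded sets.

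Let $M_x$ be the measurement operator for Alice's record $x$. A *filter* on $N$ rounds is an operator

$$
A=\sum_{x_1,\dots,x_N}f(x_1,\dots,x_N)\,M_{x_1}\otimes\cdots\otimes M_{x_N},\qquad f\ge0 .
$$

Alice implements it classically, by selecting her string of records with probability proportional to $f$. Bob's filters are defined in the same way. Given filters $A_0,A_1,B_0,B_1$ and a purification $|\psi\rangle$ of $\rho\in\mathcal S$, put

$$
\omega_{ab}=\operatorname{tr}_{AB}\big[(A_a\otimes B_b\otimes I)\,|\psi\rangle\langle\psi|^{\otimes N}\big],\qquad p_{ab}=\operatorname{tr}\omega_{ab}.
$$

The numbers $p_{ab}$ depend only on the statistics.

**Lemma 1** (Appendix A). *If all $p_{ab}>0$ and $\inf_{\rho\in\mathcal S}\mathcal A(\omega_{00},\omega_{11})>\sqrt{p_{01}p_{10}}$, then $R>0$.*

We now construct filters. An *amplitude* is a real number for a linear station and a complex number for a complete station. For an amplitude $u$, define

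$$
\Pi=|0\rangle\langle0|,\qquad \sigma=|0\rangle\langle1|,\qquad S(u)=u\sigma+\bar u\sigma^\dagger,
$$

$$
F_u=\Pi+t\,|1\rangle\langle1|+\frac{S(u)}{\sqrt N},\qquad t=N^{-1/4}. \tag{3}
$$

Write $u/\sqrt N=z_1+iz_2$ and $s=|z_1|+|z_2|$. Then

$$
F_u=(1-s)\Pi+(t-s)|1\rangle\langle1|+(|z_1|I+z_1X)+(|z_2|I-z_2Y). \tag{4}
$$

For large $N$ we have $s\le t$, so each term is a non-negative multiple of one of the station's projectors. The one exception is Alice in E91, who does not measure $X$. For her, $I\pm X/\sqrt2$ is a sum of two of her projectors, so we take $s=\sqrt2|z_1|$ and replace the third term by $\sqrt2|z_1|I+z_1X$.

Thus $F_u^{\otimes N}$ is a filter for large $N$. A typical selected string consists mostly of the outcome $|0\rangle$. The amplitude is carried by $O(\sqrt N)$ records from the other bases, whose positions stay secret.

To describe Eve's information, suppose that $p=\operatorname{tr}\rho(\Pi\otimes\Pi)>0$, and write

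$$
\langle O\rangle=\frac{\operatorname{tr}\rho O}{p},\qquad |\psi\rangle=\sqrt p\sum_{i,j}|ij\rangle|e_{ij}\rangle .
$$

The vector $e_{00}$ has norm one. Let $g_A$ and $g_B$ be the components of $e_{10}$ and $e_{01}$ orthogonal to $e_{00}$, and let $\Gamma$ be the $2\times2$ Gram matrix of $(g_A,g_B)$. For amplitudes $u$ of Alice and $w$ of Bob, put

$$
C(u,w)=\langle S(u)\otimes S(w)\rangle-\langle S(u)\otimes\Pi\rangle\langle\Pi\otimes S(w)\rangle . \tag{5}
$$

The statistics fix $p$ and $C$, whereas $\Gamma$ may depend on the attack.

For $\xi=(u,w)^T$, let $|\xi\rangle_\Gamma$ be the two-mode coherent state with amplitudes $\Gamma^{1/2}\xi$. These states are determined up to an isometry by their overlaps,

$$
{}_\Gamma\langle\xi|\xi'\rangle_\Gamma=\exp\big(\xi^\dagger\Gamma\xi'-\tfrac12\xi^\dagger\Gamma\xi-\tfrac12\xi'^\dagger\Gamma\xi'\big). \tag{6}
$$

**Lemma 2** (Appendix B). *Let $\mu_0,\mu_1$ and $\lambda_0,\lambda_1$ be nonzero finite positive measures on Alice's and Bob's amplitudes. Suppose that the operators*

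$$
\Omega_{ab}=\iint e^{C(u,w)}\,|\xi\rangle_\Gamma\langle\xi|\;d\mu_a(u)\,d\lambda_b(w)
$$

*have finite trace, and define*

$$
\Delta=\ln\frac{\mathcal A(\Omega_{00},\Omega_{11})}{\sqrt{\operatorname{tr}\Omega_{01}\,\operatorname{tr}\Omega_{10}}}. \tag{7}
$$

*If $\inf_{\rho\in\mathcal S}\Delta>0$, then $R>0$.*

When bounding $\Delta$ from below, we may replace $\Gamma$ by any $\Gamma'\ge\Gamma$. Indeed, Eq. (6) identifies $|\xi\rangle_{\Gamma'}$ with $|\xi\rangle_\Gamma\otimes|\xi\rangle_{\Gamma'-\Gamma}$. Discarding the second factor preserves the traces and cannot decrease $\mathcal A$.

The last tool is a special case of the known Gaussian Chernoff formula [30].

**Lemma 3** (Appendix C). *Let $\tau_\pm$ be the average of the one-mode coherent states $|{\pm d}+\zeta\rangle$, where $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are independent centered Gaussians with variances $V_1,V_2\ge0$. Put $\nu_j=1+4V_j$. Then*

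$$
-\ln\mathcal A(\tau_+,\tau_-)=\frac4\chi\left[\frac{(\operatorname{Re}d)^2}{\nu_1}+\frac{(\operatorname{Im}d)^2}{\nu_2}\right],\qquad \chi=1+\sqrt{1-\frac1{\nu_1\nu_2}} . \tag{8}
$$

For real $d$ and no noise, this exponent is $4d^2$. Strong noise in the imaginary direction lowers it to $2d^2$, the value for homodyne detection. Private noise can therefore remove the advantage that Eve gains by keeping a mode in quantum memory.

### 5.2 Keyrate for BB84, BBM92 and E91

*Proof of Theorem 1(i).* The statistics of $\rho_Q$ give $p=(1-Q)/2$ and, for every $\rho\in\mathcal S$,

$$
\|e_{10}\|^2=\|e_{01}\|^2=\varepsilon:=\frac Q{1-Q},\qquad C(u,w)=2\,\frac{1-2Q}{1-Q}\operatorname{Re}(uw). \tag{9}
$$

Hence $\Gamma\le(\operatorname{tr}\Gamma)I\le2\varepsilon I$. Replace $\Gamma$ by $2\varepsilon I$, and rescale both amplitudes by $\sqrt{2\varepsilon}$. For every attack, Eve now holds the coherent states $|u\rangle|w\rangle$, and

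$$
C=2k\,uw,\qquad k=\frac{1-2Q}{2Q}.
$$

Take $\beta>k$ and choose, on the real line,

$$
d\mu_a(u)=d\lambda_a(u)=\exp\big[-\beta|u|^2+(-1)^a\operatorname{Re}u\big]\,du. \tag{10}
$$

A beam splitter maps $|u\rangle|w\rangle$ to $|z_+\rangle|z_-\rangle$, where $z_\pm=(u\pm w)/\sqrt2$. Since $2uw=z_+^2-z_-^2$, the weight in $\Omega_{ab}$ is

$$
\exp\left[-\frac{z_+^2}{2V_+}-\frac{z_-^2}{2V_-}+(-1)^a\sqrt2\,z\right],\qquad V_\pm=\frac1{2(\beta\mp k)},
$$

where $z=z_+$ if $a=b$ and $z=z_-$ otherwise. Up to a common constant, the traces are therefore $e^{V_+}$ for $a=b$ and $e^{V_-}$ for $a\ne b$.

The operators $\Omega_{00}$ and $\Omega_{11}$ factor over the two modes and have the same state in the $z_-$ mode. In the $z_+$ mode, they are the states of Lemma 3 with $d=\sqrt2V_+$, $\nu_1=1+4V_+$ and $\nu_2=1$. Thus

$$
\Delta=V_+-V_--\frac{8V_+^2}{\chi\nu_1}. \tag{11}
$$

Let $\beta$ decrease to $k$. Then $V_+\to\infty$, $V_-\to1/(4k)$, and

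$$
\chi\nu_1=\nu_1+\sqrt{\nu_1^2-\nu_1/\nu_2}=8V_++2-\frac1{2\nu_2}+O(1/V_+).
$$

Substitution in Eq. (11) gives

$$
\Delta=\frac14-\frac1{16\nu_2}-\frac1{4k}+o(1). \tag{12}
$$

For $\nu_2=1$, the limit is positive exactly when $k>4/3$, that is, when $Q<3/14$. Fix $\beta$ close enough to $k$ and apply Lemma 2. ∎

For example, at $Q=1/5$, where no key survives the announcement of bases, the choice $\beta=7/4$ already gives $\Delta=24/13-32/(9+6\sqrt2)\approx0.016>0$.

### 5.3 Keyrate for the six-state protocol

*Proof of Theorem 1(ii).* Now $\mathcal S=\{\rho_Q\}$, and Eq. (9) holds for complex amplitudes. The vectors $e_{00},e_{10},e_{01}$ are mutually orthogonal, so $\Gamma=\varepsilon I$. After rescaling by $\sqrt\varepsilon$, Eve holds $|u\rangle|w\rangle$ and

$$
C=2k\operatorname{Re}(uw)=k\operatorname{Re}(z_+^2-z_-^2),\qquad k=\frac{1-2Q}{Q}.
$$

Use the measures (10) on the complex plane. The real parts of $z_\pm$ have the same weight as before. The imaginary parts are independent centered Gaussians whose weight does not depend on $a$ or $b$, and $\operatorname{Im}z_+$ has variance $V_-$.

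Equations (11) and (12) therefore hold with $\nu_2=1+4V_-\to1+1/k$. This gives

$$
\Delta\to\frac14-\frac{k}{16(k+1)}-\frac1{4k}=\frac{3k^2-4}{16k(k+1)}.
$$

The limit is positive when $k>2/\sqrt3$. Since $Q=1/(k+2)$, this is the condition $Q<(3-\sqrt3)/4$. Lemma 2 completes the proof. ∎

*Remark.* For BB84, BBM92 and the six-state protocol, it suffices to test that the error rate is $Q$ in each matching basis. The stations can announce a random Pauli operator for each round and privately relabel their bits as if both had applied it. This standard twirl discloses no basis. It makes the state Bell-diagonal, with the same statistics as $\rho_Q$. The gain over Refs. [14–16] thus does not come from additional tests.

### 5.4 Keyrate with one complete station

*Proof of Theorem 2.* Call the linear station Alice, whichever station transmits. Let

$$
\bar\rho=\tfrac12(\rho+\rho^{T_A}),
$$

where $T_A$ transposes her qubit. This average deletes exactly the Pauli terms with $Y$ on her side. The statistics therefore determine $\bar\rho$ and are determined by it, for any orientation of Bob.

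If $\mathcal S$ contains a separable state, then $\bar\rho\ge0$. Conversely, if $\bar\rho\ge0$, then $\bar\rho$ lies in $\mathcal S$ and equals its own partial transpose. It is then separable, as is every two-qubit state with positive partial transpose [31]. So we must show that key is possible exactly when $\bar\rho\not\ge0$.

*Step 1: no key if $\bar\rho\ge0$.* Eve can distribute the separable state $\bar\rho$, and the impossibility result applies.

This attack is also available on a lossy prepare-and-measure link. Let $q$ be the detection probability, and let $\rho_S$ and $\bar\rho_S$ be the sender's marginals of the undisturbed state and of $\bar\rho$. From $q\rho_S\le I/2$ we obtain $q\bar\rho_S\le I/2$. Hence

$$
q\bar\rho+(I/2-q\bar\rho_S)\otimes|\mathrm{vac}\rangle\langle\mathrm{vac}|
$$

is a separable state with sender marginal $I/2$. It defines an intercept-resend attack that reproduces all the data.

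*Step 2: the orientation.* Suppose that $\langle v|\bar\rho|v\rangle<0$ for some $|v\rangle=|0\rangle|v_0\rangle+|1\rangle|v_1\rangle$. Bob's positive operator ${}_A\langle0|\bar\rho|0\rangle_A={}_A\langle0|\rho|0\rangle_A$ is nonzero, since otherwise $\rho$ would be a product state. After a small perturbation of $v$, we may assume that $v_1$ is outside its kernel.

Bob chooses $|0\rangle\propto|v_1\rangle$. Then $p>0$, and $v$ lies in the span of $|00\rangle,|10\rangle,|01\rangle$.

The $3\times3$ matrix with entries $\operatorname{tr}(\bar\rho\,|ij\rangle\langle i'j'|)/p$ on this span is therefore not positive semidefinite. Its first entry is 1, so the Schur complement $\bar\Gamma$ of that entry is not positive semidefinite either. Passing from $\rho$ to $\bar\rho$ replaces Alice's $\sigma$ and $\sigma^\dagger$ by $X/2$, which gives

$$
\bar\Gamma_{11}=\|e_{10}\|^2-\big(\operatorname{Re}\langle e_{00}|e_{10}\rangle\big)^2\ge\Gamma_{11},\qquad \bar\Gamma_{22}=\Gamma_{22},\qquad \bar\Gamma_{12}=\gamma/2,
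$$

where

$$
\gamma=\langle X\otimes\sigma\rangle-\langle X\otimes\Pi\rangle\langle\Pi\otimes\sigma\rangle .
$$

The matrix $\bar\Gamma$ is fixed by the statistics. Its diagonal entries are non-negative, so its determinant must be negative:

$$
|\gamma|>2\sqrt{\bar\Gamma_{11}\bar\Gamma_{22}}. \tag{13}
$$

*Step 3: a common form for all attacks.* By Eq. (5), $C=2u\operatorname{Re}(\gamma w)$. By Eq. (13), we can choose $s_A>\sqrt{\bar\Gamma_{11}}$ and $s_B>\sqrt{\bar\Gamma_{22}}$ such that

$$
k=\frac{|\gamma|}{s_As_B}>2 .
$$

Take $s_Au$ and $s_Be^{i\arg\gamma}w$ as the new amplitudes. Then $C=2k\,u\operatorname{Re}w$, and the diagonal entries of $\Gamma$ are at most 1. Increase both to 1. Eve's states can now be written as

$$
\big|\sqrt{1-|r|^2}\,u\big\rangle\,\big|w+ru\big\rangle,\qquad |r|\le1,
$$

where only the off-diagonal entry $r=r_1+ir_2$ depends on the attack.

*Step 4: the measures.* Let $\mu_a$ be the unit mass at $(-1)^a$. Let $\lambda_b$ be the law of $(-1)^b+i\zeta$, where $\zeta$ is a real centered Gaussian of variance $V$. This noise does not affect $C$. Hence $\operatorname{tr}\Omega_{ab}=e^{2k}$ for $a=b$, and $\operatorname{tr}\Omega_{ab}=e^{-2k}$ otherwise.

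Apply Lemma 3 to each of Eve's modes. The first has no noise. The second has $d=1+r$, $\nu_1=1$ and $\nu_2=1+4V$. We obtain $\Delta=4k-D$, with

$$
D=4(1-r_1^2-r_2^2)+\frac4\chi\left[(1+r_1)^2+\frac{r_2^2}{\nu_2}\right],\qquad \chi=1+\sqrt{1-1/\nu_2}.
$$

Since $\chi\nu_2\ge1$, the coefficient of $r_2^2$ is not positive. Since also $\chi\le2$,

$$
D\le\frac4\chi\big[2(1-r_1^2)+(1+r_1)^2\big]=\frac4\chi\big[4-(1-r_1)^2\big]\le\frac{16}\chi .
$$

Thus $\Delta\ge4k-16/\chi$ for every attack. As $V\to\infty$, this bound tends to $4k-8>0$. Fix a large $V$ and apply Lemma 2. ∎

*Proof of Theorem 1(iii).* For $\rho_Q$,

$$
\bar\rho=\tfrac14\big[I+(1-2Q)(X\otimes X+Z\otimes Z)\big].
$$

Its least eigenvalue is $Q-1/4$, with eigenvector $|01\rangle-|10\rangle$. The preceding proof therefore gives key exactly when $Q<1/4$, and it does so in the standard orientation. ∎

### 5.5 Keyrate for B92

For completeness, we recall the known unambiguous-discrimination attack (see, for example, Ref. [32]). Eve can identify $|0\rangle$ or $|+\rangle$ without error with probability $1-1/\sqrt2\approx0.293$.

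If $\eta$ is at most this value, she retains successful rounds with total probability $\eta$. In those rounds she sends what Bob would have received, and in all others she sends only background. The data are unchanged, and the two stations' records are independent given hers. Hence no post-processing gives key.

The same condition holds for phase-randomized pulses of mean photon number $\bar n$. Eve then succeeds with probability $1-e^{-\bar n(1-1/\sqrt2)}$, while a signal arrives with probability $1-e^{-\bar n\eta}$.

## 6. Results and Discussion

By Eq. (1), the condition $Q<Q^*$ is equivalent to

$$
\frac{p_n(\phi)}{p_s(\phi)}<\Lambda(Q^*):=\frac{Q^*-c}{1/2-Q^*}. \tag{14}
$$

With $Q^*$ taken from Theorem 1, the key rate is positive at every zenith angle that satisfies Eq. (14). The link direction and the time of day enter only through $p_n/p_s$.

Table 1 evaluates this formula for $c=1\%$, the value used in Ref. [2]. Its last column is the additional tolerable loss when $p_n$ is fixed and $p_s$ is proportional to $\eta$.

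| Stations | QBER limit with announced bases [14–16] | QBER tolerated here | Intercept-resend limit | $\Lambda$, before → after | Additional loss |
|---|---|---|---|---|---|
| Both linear | 20% | **21.43%** | 25% | 0.633 → 0.715 | 0.53 dB |
| One linear, one complete | 20% | **25%** | 25% | 0.633 → 0.960 | 1.81 dB |
| Both complete | 27.64% | **31.70%** | 33.33% | 1.191 → 1.677 | 1.49 dB |

*Table 1. Noise tolerance on the link (1). The entries of 20% refer to linear stations with the BB84 bases. In the second row, this entry follows from Corollary 1 of Ref. [16], which allows the other station arbitrary quantum operations.*

The second row suits the asymmetry of a satellite link. The payload keeps its BB84 source or receiver, and only the ground station adds circular polarization. The tolerable ratio of noise to signal rises by about 52%, and Eq. (14) becomes the exact boundary of the usable part of the sky. Theorem 2 also gives the exact boundary when the link has polarized skylight, birefringence or polarization-dependent loss: one checks whether the measured $4\times4$ matrix $\bar\rho$ has a negative eigenvalue.

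These results are consistent with Refs. [14–16], but they limit the scope of the bound secrecy found there. For BB84 with $1/5\le Q<3/14$, and for the six-state protocol with $(5-\sqrt5)/10\le Q<(3-\sqrt3)/4$, the raw records contain distillable key. Announcing the bases makes all of it undistillable.

The comparison in Ref. [2] also changes in two respects. BBM92 and E91 have the same QBER on a given link, and Theorem 1 guarantees them the same range. B92 gives no key at any zenith angle if all loss is attributed to Eve. The detector efficiency of 0.5 and the fixed loss of 3 dB in that model already force $\eta<0.26$, so the attack of Section 5.5 applies.

## 7. Conclusion

The thresholds of 20% and 27.64% are limits of protocols that disclose their bases. Without this disclosure, the same states and measurements give key against general attacks at every QBER below $3/14$ and $(3-\sqrt3)/4$, respectively. With a linear satellite and a suitably oriented complete ground station, classical post-processing gives key exactly when the data certify entanglement.

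## 8. Limitations and Future Enhancements

The theorems determine where the asymptotic rate is positive. They do not provide a practically useful rate. The construction uses long blocks and accepts them with exponentially small probability, so no finite-key gain for a single satellite pass is claimed. Multi-photon emission and detector side channels are outside the model of Theorems 1 and 2.

Only Theorem 1(iii) and Theorem 2 are shown to be optimal. The intervals $3/14\le Q<1/4$ for two linear stations and $(3-\sqrt3)/4\le Q<1/3$ for two complete stations remain open. Lemma 2 allows arbitrary measures, and non-Gaussian choices may narrow them.

## Appendix A

### Advantage distillation (proof of Lemma 1)

The hypothesis is unchanged when a station's filters are multiplied by a positive constant. We may therefore assume that its weight functions satisfy $f_0+f_1\le1$. On each block of $N$ rounds, the station privately outputs $a$ with probability $f_a$, and a failure symbol otherwise.

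Take $2M$ blocks. A station accepts with bit 0 if its outputs are $0101\ldots01$, and with bit 1 if they are $1010\ldots10$. It announces only whether it accepts. Unless both accept, both set their symbol to $\perp$. The probability that both accept is positive and is fixed by the statistics.

Given acceptance, Alice's bit is uniform, and Bob's differs from it with probability

$$
\delta=\frac{\theta^M}{1+\theta^M},\qquad \theta=\frac{p_{01}p_{10}}{p_{00}p_{11}}.
$$

Put $\tau_a=\omega_{aa}/p_{aa}$, $\Theta=\mathcal A(\tau_0,\tau_1)^2$ and $\Theta_0=\inf_{\mathcal S}\Theta$. By hypothesis, $0<\theta<\Theta_0\le1$. When the bits agree, Eve holds $(\tau_0\otimes\tau_1)^{\otimes M}$ or $(\tau_1\otimes\tau_0)^{\otimes M}$, with equal probability.

The Nussbaum–Szkoła bound [33] states that any test between two equiprobable states $\sum_i r_i|i\rangle\langle i|$ and $\sum_j s_j|\tilde j\rangle\langle\tilde j|$, written in their eigenbases, has error probability at least

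$$
\frac14\sum_{i,j}\min(r_i,s_j)\,|\langle i|\tilde j\rangle|^2 . \tag{15}
$$

Use this notation for $\tau_0$ and $\tau_1$. Draw $(i,j)$ with probability $\sqrt{r_is_j}\,|\langle i|\tilde j\rangle|^2/\sqrt\Theta$, and set $\ell=\ln(r_i/s_j)$. Then

$$
\mathbb E\,\ell^2\le8\,\mathbb E\cosh(\ell/2)\le\frac4{\sqrt\Theta}\sum_{i,j}(r_i+s_j)|\langle i|\tilde j\rangle|^2=\frac8{\sqrt\Theta}.
$$

Let $W=\ell_1-\ell_2+\cdots-\ell_{2M}$ be an alternating sum of independent copies of $\ell$. It has mean zero and variance at most $16M/\sqrt\Theta$, so $\mathbb E|W|\le4\sqrt M\,\Theta^{-1/4}$.

Apply Eq. (15) to Eve's two product states, using $\min(r,s)=\sqrt{rs}\,e^{-|\ln(r/s)|/2}$. With Jensen's inequality, her error probability satisfies

$$
P_E\ge\tfrac14\Theta^M\,\mathbb E\,e^{-|W|/2}\ge\tfrac14\Theta_0^M\exp\big(-2\sqrt M\,\Theta_0^{-1/4}\big).
$$

Telling Eve whether the bits agree cannot increase her conditional entropy. On agreement, that entropy is at least the conditional min-entropy $-\log_2(1-P_E)\ge P_E$. Hence, given acceptance,

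$$
H(\kappa|E)\ge(1-\delta)P_E\ge\tfrac18\Theta_0^M\exp\big(-2\sqrt M\,\Theta_0^{-1/4}\big).
$$

On the other hand, $H(\kappa|\kappa')$ is the binary entropy of $\delta$, which is $O(M\theta^M)$. Since $\Theta_0>\theta$, one finite $M$ makes the difference positive uniformly on $\mathcal S$. Rejected blocks contribute zero to both entropies, so the rate (2) is positive with $L=2MN$. ∎

## Appendix B

### The coherent-state limit (proof of Lemma 2)

*Reduction to finite support.* Restrict the measures to a large bounded set. The trace-norm change in each $\Omega_{ab}$ is the discarded weight, which can be made arbitrarily small and does not depend on $\Gamma$. Next, round the amplitudes to a fine grid. Since $\operatorname{tr}\Gamma\le1/p$, this change is also arbitrarily small, uniformly on $\mathcal S$. By continuity of $\mathcal A$, we may assume that the four measures have finite support. All error terms below are uniform over this support and over $\mathcal S$.

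*The filters.* Put

$$
T=\Pi+t|1\rangle\langle1|,\qquad p_t=\operatorname{tr}\rho(T\otimes T)\ge p,\qquad \langle O\rangle_t=\frac{\operatorname{tr}\rho O}{p_t},
$$

$$
n_A(u)=\langle F_u\otimes T\rangle_t,\qquad n_B(w)=\langle T\otimes F_w\rangle_t .
$$

The statistics fix $p_t$, $n_A$ and $n_B$, and the last two tend to 1 as $N\to\infty$. By Eq. (4), the following are filters for large $N$, and they do not depend on the attack:

$$
A_a=p_t^{-N}\int\Big(\frac{F_u}{n_A(u)}\Big)^{\otimes N}d\mu_a(u),\qquad B_b=\int\Big(\frac{F_w}{n_B(w)}\Big)^{\otimes N}d\lambda_b(w).
$$

Factor $F_u=K_u^\dagger K_u$ and define vectors $\Psi_\xi$ by

$$
K_u=\begin{pmatrix}1&u/\sqrt N\\0&\sqrt{t-|u|^2/N}\end{pmatrix},\qquad |\Psi_\xi\rangle=\left[\frac{(K_u\otimes K_w\otimes I)|\psi\rangle}{\sqrt{p_t\,n_A(u)\,n_B(w)}}\right]^{\otimes N}.
$$

Then $\omega_{ab}$ is a partial trace of

$$
\tilde\omega_{ab}=\iint|\Psi_\xi\rangle\langle\Psi_\xi|\,d\mu_a\,d\lambda_b .
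$$

It follows that $p_{ab}=\operatorname{tr}\tilde\omega_{ab}$ and $\mathcal A(\omega_{00},\omega_{11})\ge\mathcal A(\tilde\omega_{00},\tilde\omega_{11})$.

*Norms.* Because $F_u=T+S(u)/\sqrt N$,

$$
\langle F_u\otimes F_w\rangle_t-n_A(u)n_B(w)=\frac{C(u,w)+O(t)}N .
$$

Therefore

$$
\|\Psi_\xi\|^2=\left[\frac{\langle F_u\otimes F_w\rangle_t}{n_A(u)n_B(w)}\right]^N\longrightarrow e^{C(u,w)}, \tag{16}
$$

and $p_{ab}\to\operatorname{tr}\Omega_{ab}>0$.

*Overlaps.* Expanding the square roots gives

$$
K_u^\dagger K_{u'}=T+\frac{u'\sigma+\bar u\sigma^\dagger}{\sqrt N}+\frac{\bar uu'-\frac12|u|^2-\frac12|u'|^2}{N}\,|1\rangle\langle1|+O(N^{-7/4}).
$$

Let $g(\xi,\xi')=\langle K_u^\dagger K_{u'}\otimes K_w^\dagger K_{w'}\rangle_t$ and $J(\xi)=u\langle\sigma\otimes T\rangle_t+w\langle T\otimes\sigma\rangle_t$. The term of order $N^{-1/2}$ in $g$ has coefficient $\overline{J(\xi)}+J(\xi')$.

Expand the logarithm to second order. The resulting error in $N\ln g$ is $O(N^{-1/2})$. The terms of $N\ln g$ that involve both $\xi$ and $\xi'$ are

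$$
\bar uu'\big\langle|1\rangle\langle1|\otimes T\big\rangle_t+\bar ww'\big\langle T\otimes|1\rangle\langle1|\big\rangle_t+\bar uw'\langle\sigma^\dagger\otimes\sigma\rangle_t+\bar wu'\langle\sigma\otimes\sigma^\dagger\rangle_t-\overline{J(\xi)}J(\xi').
$$

Put $h=ue_{10}+we_{01}$ and $h'=u'e_{10}+w'e_{01}$. Up to $O(t)$, this expression equals

$$
\langle h|h'\rangle-\langle h|e_{00}\rangle\langle e_{00}|h'\rangle=\xi^\dagger\Gamma\xi' .
$$

The remaining terms occur in conjugate pairs. For some function $\varphi_N$, we therefore have

$$
N\ln g(\xi,\xi')=\overline{\varphi_N(\xi)}+\varphi_N(\xi')+\xi^\dagger\Gamma\xi'+O(t).
$$

Multiply $\Psi_\xi$ by $e^{-i\operatorname{Im}\varphi_N(\xi)}$, which leaves $\tilde\omega_{ab}$ unchanged. The real part of $\varphi_N$ cancels on normalization, so the overlaps of the normalized vectors converge to Eq. (6). Together with Eq. (16), this shows that the Gram matrix of the $\Psi_\xi$ converges, uniformly on $\mathcal S$, to that of the vectors $e^{C/2}|\xi\rangle_\Gamma$.

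*Affinity.* Consider two mixtures of a finite family of vectors with Gram matrix $G$, with diagonal weight matrices $D_0$ and $D_1$. By polar decomposition, their affinity is

$$
\mathcal A\big(G^{1/2}D_0G^{1/2},\,G^{1/2}D_1G^{1/2}\big).
$$

This is uniformly continuous in $G$ on bounded sets. Hence $\mathcal A(\tilde\omega_{00},\tilde\omega_{11})\to\mathcal A(\Omega_{00},\Omega_{11})$ uniformly on $\mathcal S$. Since $\inf_{\mathcal S}\Delta>0$, the hypothesis of Lemma 1 holds for some finite $N$. ∎

## Appendix C

### Affinity of Gaussian states (proof of Lemma 3)

The state $\tau$ with $d=0$ has a Gaussian Wigner function with variances $\nu_1/4$ and $\nu_2/4$. It is a squeezed thermal state whose eigenvalues are proportional to $q^n$, where $q=(\nu-1)/(\nu+1)$ and $\nu=\sqrt{\nu_1\nu_2}$.

The operator $\sqrt\tau$ is proportional to the equally squeezed thermal state with ratio $\sqrt q$. For that state, $\nu$ is replaced by

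$$
\frac{1+\sqrt q}{1-\sqrt q}=\nu+\sqrt{\nu^2-1}=\chi\nu .
$$

The Wigner functions of $\sqrt{\tau_\pm}$ are therefore Gaussians centered at $\pm d$, with variances $\chi\nu_1/4$ and $\chi\nu_2/4$.

The trace of a product of two operators is proportional to the overlap integral of their Wigner functions. In one coordinate, two Gaussians of variance $s^2$ centered at $\pm x$ have overlap proportional to $e^{-x^2/s^2}$. Multiplying the factors for the two coordinates, and fixing the constant by $\mathcal A(\tau,\tau)=1$, gives Eq. (8). ∎
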